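\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf On the representation of Borel $\C^d$-systems\\ by holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove two theorems on Borel actions of $\C^d$:
\begin{enumerate}
\item For $d\ge2$, the shift on $1$-Lipschitz functions $\C^d\to[0,1]$ has a free minimal subflow on which every Borel entire function is constant on an invariant comeagre set.
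\item For $d\ge1$, every free Borel action of $\C^d$ embeds equivariantly into the space of positive divisors, and into the compact space of $1$-Lipschitz holomorphic maps $\C^d\to\PP^N$, where $N=N(d)$.
\end{enumerate}
By the first theorem, the Borel version of Weiss's theorem on measurable entire functions, proved in one variable by Slutsky, Sodin and Wennman, is false in several variables. Their equivariant solutions of the Weierstrass problem and of the $\bar\partial$-equation also fail to extend.

\medskip
\noindent{\it Keywords:} Borel systems; Borel entire functions; Multidimensional flows; Lipschitz functions; Dense forests; Brody maps.

\noindent{\it 2020 AMS Subject Classification: 37B05; 54H05; 32A15; 32U05.}

\tableofcontents

\section{Introduction}

Let $\E(\C^d)$ be the space of entire functions of $d$ variables, with the topology of locally uniform convergence and the shift action $(w\cdot f)(z)=f(z+w)$. If $\C^d$ acts on a space $X$, a function $F$ on $X$ gives rise to the functions $F^x(z)=F(zx)$ on $\C^d$. In 1997 Weiss \cite{Wei97} discovered that every free probability preserving action of $\C$ carries a measurable $F$ for which almost every $F^x$ is a non-constant entire function. Gl\"ucksam and Weiss \cite{GW25} extended this to all $d$, and Duckworth and Slutsky strengthened it to a representation theorem:

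\begin{thm}[\cite{DS26}]\label{thm:measure}
Let $d\geq1$. Every free probability preserving action of $\C^d$ carries a measurable function $F$ such that, on a set of full measure, $x\mapsto F^x$ is an injective map into $\E(\C^d)$.
\end{thm}

For a Borel action there are no null sets to discard. A Borel function $F:X\to\C$ is called a \textbf{Borel entire function} if $F^x$ is entire for \emph{every} $x\in X$. In one variable Slutsky, Sodin and Wennman proved:

\begin{thm}[\cite{SSW25}, see also \cite{SSW26}]\label{thm:SSW}
Every free Borel action of $\C$ carries a Borel entire function which is non-constant on every orbit.
\end{thm}

They also showed that on $\C$ the Weierstrass problem and the $\bar\partial$-equation can be solved in a Borel and equivariant way for non-periodic data. In several variables the best Borel result we know of is conditional. By \cite[Theorem 4.3]{DS26}, a free Borel action of $\C^d$ embeds into $\E(\C^d)$ provided it admits a \emph{polynomially convex Borel toast}, a Borel substitute for nested Rokhlin towers which is suited to Oka--Weil approximation. These works leave open whether such toasts always exist, and whether Theorem \ref{thm:SSW} holds for $d\ge2$.

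For real Lipschitz functions there is no obstruction. Extending a theorem of Eberlein \cite{Ebe73}, Gutman and Huo \cite{GH25} proved that every Borel action of a second countable locally compact group $G$ embeds into the shift $\Lip_1(G)$ of $1$-Lipschitz functions $G\to[0,1]$. We use their methods to answer both questions above in the negative.

\begin{thm}\label{thm:A}
Let $d\ge2$.
\begin{enumerate}
\item[(1)] There is a free subflow $Y\subset\Lip_1(\C^d)$ on which every real line of $\C^d$ acts minimally.
\item[(2)] Let $X$ be a topological $\C^d$-flow on which every complex line acts minimally, for instance $X=Y$. Then every Borel entire function on $X$, and every Borel plurisubharmonic function on $X$, is constant on an invariant comeagre set.
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:SSW} holds for $\C^d$ exactly when $d=1$. The flow $Y$ has invariant probability measures, and Theorem \ref{thm:measure} applies to each of them, so the obstruction cannot be detected by measure theory. It disappears when poles are allowed:

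\begin{thm}\label{thm:B}
For every $d\geq1$ there is $N=N(d)$ such that every free Borel $\C^d$-system admits an injective equivariant Borel map into each of the following spaces:
\begin{enumerate}
\item[(1)] the space $\Div(\C^d)$ of positive divisors on $\C^d$;
\item[(2)] the compact space of $1$-Lipschitz holomorphic maps $\C^d\to\PP^N$.
\end{enumerate}
\end{thm}

Part (2) is a holomorphic form of the Lipschitz representation theorem of \cite{GH25} for free actions of $\C^d$. The two theorems have the following consequences.

\begin{cor}\label{cor:C}
Let $d\ge2$.
\begin{enumerate}
\item[(1)] The free flow $Y$ admits neither an injective equivariant Borel map into $\E(\C^d)$ nor a polynomially convex Borel toast in the sense of \cite{DS26}.
\item[(2)] There is no equivariant Borel map assigning to each non-periodic $D\in\Div(\C^d)$ an entire function with divisor $D$.
\item[(3)] There is no equivariant Borel map assigning to each non-periodic smooth $\bar\partial$-closed $(0,1)$-form $\omega$ on $\C^d$ a smooth solution of $\bar\partial u=\omega$.
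\end{enumerate}
\end{cor}

Two devices are taken from \cite{GH25}. The first is to keep Lipschitz constants strictly below $1$, spend the slack on a perturbation placed at separated markers, and apply the Baire category theorem. This produces $Y$. The second is to place a peak at each point of a lacunary cross-section and to record the point in the height of the peak. With Gaussian peaks in place of cones, this gives Theorem \ref{thm:B}. The main new ingredient is a Liouville theorem (Theorem \ref{thm:Liouville}): for $d\ge2$, an entire function is constant as soon as it is bounded on a uniform neighborhood of a set which meets all complex discs of some fixed radius.

\begin{rem}
Several further ideas come from earlier work. Solomon and Weiss \cite{SW16} used Ratner's theorems to find $\R^k$-actions with uniquely ergodic one-parameter subgroups, and obtained \emph{dense forests} as their sets of return times. So flows with minimal lines are not new in themselves. Our elementary construction inside $\Lip_1$ approximates by periodic systems as in \cite{AK70}, and uses a space of subflows as in \cite{FTV19}. Excluding Borel structures by category arguments on minimal flows is familiar from \cite{GJKS22}. The analytic discs of Subsection \ref{subsec:Liouville} are a variant of the Hartogs continuity principle; compare \cite{HT83}. Poincar\'e series were used to map laminations to projective spaces by Gromov \cite{Gro99} and Deroin \cite{Der08}.
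\end{rem}

We do not determine the least possible $N$ in Theorem \ref{thm:B}.

\section{Preliminaries}

\subsection{General notation}
The Euclidean norm is $|\cdot|$, and $\langle z,w\rangle=\sum_j z_j\bar w_j$. A subset of $\C^d$ is \textbf{$r$-separated} if its distinct points are more than $r$ apart. It is \textbf{$r$-dense} if it meets every closed ball of radius $r$. Plurisubharmonic functions are upper semicontinuous and may be identically $-\infty$.

\subsection{Borel systems and topological flows}
Let $G$ be $\R^k$ or $\C^d=\R^{2d}$. A \textbf{Borel $G$-system} is a Borel action $(z,x)\mapsto zx$ of $G$ on a standard Borel space. A \textbf{topological $G$-flow} is a continuous action on a non-empty compact metrizable space, and a \textbf{subflow} is a non-empty closed invariant subset. A point is \textbf{non-periodic} if its stabilizer is trivial. An action is \textbf{free} if all points are non-periodic. A subgroup \textbf{acts minimally} if all its orbits are dense.

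A \textbf{Borel plurisubharmonic function} on a Borel $\C^d$-system $X$ is a Borel map $U:X\to[-\infty,\infty)$ such that every $U^x$ is plurisubharmonic. The real and imaginary parts of a Borel entire function are examples.

\subsection{Function spaces}
All function spaces carry the shift action and the topology of locally uniform convergence, with all derivatives in the case of smooth functions and forms. The space $\Lip_1(\R^k)$ of $1$-Lipschitz functions $\R^k\to[0,1]$ is compact. Its topology is induced by the norm
\[
\|f\|_*=\sup_{u\in\R^k}\frac{|f(u)|}{1+|u|},
\]
and $\|t\cdot f-t'\cdot f\|_*\le|t-t'|$ for $f\in\Lip_1(\R^k)$. We equip $\PP^N$ with the Fubini--Study metric.

We identify the divisor $\dv f$ of a non-zero $f\in\E(\C^d)$ with the measure $\frac1{2\pi}\Delta\log|f|$, which determines it. The set $\Div(\C^d)$ of these divisors carries the translation action and the weak topology of Radon measures. The map $f\mapsto\dv f$ is continuous and equivariant.

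\subsection{Cross-sections}
Let $X$ be a free Borel $\C^d$-system. A Borel set $C\subset X$ is an \textbf{$r$-lacunary cross-section} if for every $x$ the set $\{z:zx\in C\}$ is non-empty and $r$-separated. We call $C$ \textbf{$r$-dense} if all these sets are $r$-dense. We use the following published results.

\begin{thm}\label{thm:sections}
Let $X$ be a free Borel $\C^d$-system and let $r>0$.
\begin{enumerate}
\item[(1)] (\cite{Kec92}, \cite[Theorem 2.4]{Slu17}) There is an $r$-lacunary cross-section, and each one is contained in an $r$-lacunary cross-section which is $r$-dense.
\item[(2)] (\cite[Theorem 1.16]{JKL02}, \cite[Theorem 5.1]{DJK94}) The orbit equivalence relation restricted to an $r$-lacunary cross-section $C$ is hyperfinite. Hence its classes are the orbits of a Borel bijection $T:C\to C$.
\item[(3)] (\cite[Proposition 4.6]{KST99}) A Borel graph with all degrees less than $N$ has a Borel proper coloring with $N$ colors.
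\end{enumerate}
\end{thm}

\section{A free flow without Borel entire functions}

\subsection{Proof of the theorem}\label{subsec:proofA}

\begin{defn}
A set $E\subset\C^d$ is a \textbf{complex forest} if there is $\rho>0$ such that $E$ meets the disc $\{p+\xi v:\xi\in\C,\ |\xi|\le\rho\}$ for every $p\in\C^d$ and every unit vector $v\in\C^d$.
\end{defn}

Put $k=2d$. Let $\mathcal P$ be the set of $f\in\Lip_1(\R^k)$ which have Lipschitz constant less than $1$ and are $L\Z^k$-periodic for some $L\in\N$. The orbit $O(f)$ of such an $f$ is compact. Let $\mathcal S$ be the closure of $\{O(f):f\in\mathcal P\}$ in the space of non-empty compact subsets of $\Lip_1(\R^k)$, with the Hausdorff metric. Then $\mathcal S$ is a compact metric space, and its elements are subflows.

For $1\le i\le k$ and $\epsilon>0$ define
\begin{align*}
\Sigma_i&=\{v\in[-1,1]^k:v_i=1\},\\
\mathcal G(i,\epsilon)&=\{Y\in\mathcal S:\ \forall y,y'\in Y\ \ \forall v\in\Sigma_i\ \ \exists s\in\R,\ \ \|(sv)\cdot y-y'\|_*<\epsilon\}.
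\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Theorems \ref{thm:Liouville} and \ref{thm:density} below]
(1) By Theorem \ref{thm:density} each $\mathcal G(i,\epsilon)$ is open and dense in $\mathcal S$. The elements of $\mathcal S$ with more than one point form a non-empty open set. By the Baire category theorem there is
\[
Y\in\bigcap_{i=1}^k\bigcap_{n=1}^\infty\mathcal G(i,1/n)
\]
with more than one point. Every real line is spanned by a vector in some $\Sigma_i$, so every real line acts minimally on $Y$.

Suppose that the stabilizer $H$ of some $y\in Y$ contains $v\ne0$. The orbit of $y$ under $\R v$ is then compact and dense, so it equals $Y$. Hence $\R^k=H+\R v$. Countably many lines cannot cover $\R^k$, so the closed subgroup $H$ is not discrete, and therefore contains a line. This line fixes $y$, contradicting the minimality of its action. Thus $Y$ is free.

(2) It suffices to treat a Borel plurisubharmonic function $U$. For $A\in\N$ let
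\[
X_A=\{x\in X:\ U^x(z)\le A\text{ whenever }|z|<1\}.
\]
By the sub-mean value inequality, $x\in X_A$ if and only if $U^x\le A$ almost everywhere on the unit ball. So $X_A$ is Borel. Upper semicontinuity of the functions $U^x$ gives $X=\bigcup_A X_A$. Hence there are $A$ and a non-empty open set $V\subset X$ such that $V\setminus X_A$ is meagre.

\medskip
\noindent\textbf{Claim.} For every $x\in X$, the open set $E_x=\{z:zx\in V\}$ is a complex forest.

\noindent\textbf{Proof of the Claim.} For each $x'\in X$ and each unit vector $v$ there is $\xi\in\C$ with $(\xi v)x'\in V$. The same $\xi$ works for all pairs near $(x',v)$. By compactness we may always take $|\xi|\le\rho$, for some fixed $\rho$. Now apply this to $x'=px$. \hfill$\blacksquare$

\medskip
Let $Q$ be a countable dense subgroup of $\C^d$. The set
\[
X'=\{x\in X:\ qx\notin V\setminus X_A\text{ for all }q\in Q\}
\]
is comeagre. Let $x\in X'$. Then $U^x\le A$ on the open unit ball around each point of $E_x\cap Q$. Since $E_x\cap Q$ is dense in $E_x$, these balls cover the open $1$-neighborhood of $E_x$. By Theorem \ref{thm:Liouville}, $U^x$ is constant.

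So $X''=\{x:U^x\text{ is constant}\}$ is invariant and comeagre. For $r\in\Q$, the set $\{x\in X'':U(x)<r\}$ is invariant and has the Baire property. As $X$ is minimal, it is meagre or comeagre by the topological zero--one law \cite[Theorem 8.46]{Kec95}. It follows that for some constant $c$ the invariant set $\{x:U^x\equiv c\}$ is comeagre.
\end{proof}

\subsection{A Liouville theorem}\label{subsec:Liouville}

\begin{thm}\label{thm:Liouville}
Let $d\ge2$, let $E\subset\C^d$ be a complex forest and let $\epsilon>0$. A plurisubharmonic function on $\C^d$ which is bounded above on $E_\epsilon=\{z:\dist(z,E)<\epsilon\}$ is constant.
\end{thm}

\begin{proof}
Through each distant point $p$ we construct an analytic disc whose boundary lies partly in $E_\epsilon$ and otherwise closer to the origin than $p$, by a fixed amount.

Let $\rho$ be as in the definition of a complex forest. We may assume $\rho\ge\epsilon$. Put
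\[
I=\{\zeta\in\C:\ |\zeta|=1,\ |\zeta-1|<\epsilon/(2\rho)\}.
\]
For $|\zeta|=1$ and $\zeta\neq1$ one has $\re\frac{\zeta}{1-\zeta}=-\frac12$. So we may fix $a>1$ such that $\re\frac{\zeta}{a-\zeta}\le-\frac14$ on the compact complement of $I$ in the unit circle. Set
\[
h(\zeta)=\frac{\epsilon(a-1)}2\cdot\frac{\zeta}{a-\zeta},\qquad
\delta=\frac{\epsilon(a-1)}{16},\qquad
R_0=\delta+\frac{\rho^2+\epsilon^2}{2\delta}.
\]
The function $h$ is holomorphic near the closed unit disc, $h(0)=0$, and
\begin{equation}\label{eq:h}
|h(\zeta)|\le\epsilon/2\quad(|\zeta|\le1),\qquad
\re h(\zeta)\le-2\delta\quad(|\zeta|=1,\ \zeta\notin I).
\end{equation}

Let $|p|\ge R_0$. Since $d\ge2$, there is a unit vector $v$ with $\langle v,p\rangle=0$. Choose $\xi\in\C$ with $|\xi|\le\rho$ and $q=p+\xi v\in E$. Define
\[
\Phi(\zeta)=p+\zeta\xi v+h(\zeta)\frac p{|p|},
\]
so that $\Phi(0)=p$. If $\zeta\in I$, then
\[
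|\Phi(\zeta)-q|\le\rho|\zeta-1|+|h(\zeta)|<\epsilon,
\]
so $\Phi(\zeta)\in E_\epsilon$. If $|\zeta|=1$ and $\zeta\notin I$, then orthogonality and \eqref{eq:h} give
\[
|\Phi(\zeta)|^2=\big||p|+h(\zeta)\big|^2+|\xi|^2
\le|p|^2-4\delta|p|+\epsilon^2+\rho^2\le(|p|-\delta)^2.
\]

Now let $u$ be plurisubharmonic and bounded above on $E_\epsilon$. Choose a real number $A$ with $u\le A$ on $E_\epsilon\cup\{|z|\le R_0\}$. The maximum principle for $u\circ\Phi$ yields
\[
u(p)\le\max\Big\{A,\ \sup_{|z|\le|p|-\delta}u(z)\Big\}\qquad(|p|\ge R_0).
\]
By induction on $n$, we get $u\le A$ on the ball $\{|z|\le R_0+n\delta\}$ for every $n$. Thus $u$ is bounded above on $\C^d$. It is therefore constant on each complex line, and hence constant.
\end{proof}

\begin{rem}
Both hypotheses are needed. By Arakelian's theorem there is a non-constant $f\in\E(\C)$ which is bounded on the $\frac14$-neighborhood of $\Z+i\Z$. So the theorem fails for $d=1$. The function $f(z_1)$ shows that for $d\geq2$ it is not enough for $E$ to be $r$-dense for some $r$.
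\end{rem}

\subsection{Density theorem}

\begin{thm}\label{thm:density}
For $1\le i\le k$ and $\epsilon>0$, the set $\mathcal G(i,\epsilon)$ is open and dense in $\mathcal S$.
\end{thm}

\begin{proof}
Consider the triples $(y,y',v)\in\Lip_1(\R^k)^2\times\Sigma_i$ such that $\|(sv)\cdot y-y'\|_*<\epsilon$ for some $s\in\R$. They form an open set. If this set contains the compact set $Y\times Y\times\Sigma_i$, then it contains $Y'\times Y'\times\Sigma_i$ for all $Y'$ near $Y$. So $\mathcal G(i,\epsilon)$ is open.

For density it suffices to approximate $O(f)$ with $f\in\mathcal P$. Let $0<\delta<\epsilon/3$, and let $g$ be given by Lemma \ref{lem:main} below. By its two properties, the Hausdorff distance between $O(g)$ and $O(f)$ is at most $2\delta$. Let $y,y'\in O(g)$ and $v\in\Sigma_i$. Property (1) gives $b$ with $\|y'-b\cdot f\|_*<\delta$. Property (2) gives $s$ with $\|(sv)\cdot y-b\cdot f\|_*<2\delta$. Hence $O(g)\in\mathcal G(i,\epsilon)$.
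\end{proof}

\subsection{Main lemma}

\begin{lem}\label{lem:main}
Let $f\in\mathcal P$, $1\le i\le k$ and $\delta>0$. There is $g\in\mathcal P$ such that:
\begin{enumerate}
\item[(1)] for every $t\in\R^k$ there is $b\in\R^k$ with $\|t\cdot g-b\cdot f\|_*<\delta$;
\item[(2)] for all $t,b\in\R^k$ and $v\in\Sigma_i$ there is $s\in\R$ with $\|(t+sv)\cdot g-b\cdot f\|_*<2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be $L\Z^k$-periodic and $\tau$-Lipschitz, with $\tau<1$. Choose $0<\eta<\delta$ with $\tau(1+\eta)<1$, and a positive multiple $R$ of $L$ with $L\sqrt k/R\le\eta$. Let $\theta_1,\dots,\theta_J\in[0,L)^k$ be given by Lemma \ref{lem:Weyl} for $L$ and $\delta$. Extend them to a $J$-periodic sequence $(\theta_j)_{j\in\Z}$. Place a cone with vector height $\theta_j$ at each marker $jR$, and use the sum to displace the argument of $f$:
\[
\psi(s)=\sum_{j\in\Z}\max\Big\{0,\,1-\frac{|s-jR|}R\Big\}\theta_j,
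\qquad g(t)=f\big(t+\psi(t_i)\big).
\]
The map $\psi:\R\to\R^k$ interpolates linearly between the values $\psi(jR)=\theta_j$. So it is $\eta$-Lipschitz and $JR$-periodic. Consequently $g$ is $\tau(1+\eta)$-Lipschitz and $JR\Z^k$-periodic, and thus $g\in\mathcal P$.

For $t,u\in\R^k$ we have
\[
\big|g(t+u)-f\big(t+\psi(t_i)+u\big)\big|\le|\psi(t_i+u_i)-\psi(t_i)|\le\eta|u|.
\]
Therefore
\begin{equation}\label{eq:close}
\big\|t\cdot g-(t+\psi(t_i))\cdot f\big\|_*\le\eta<\delta,
\end{equation}
which proves (1).

For (2), apply Lemma \ref{lem:Weyl} with $a=t-t_iv-b$ and $w=Rv$. We obtain $j$ with $\dist(a+jw+\theta_j,L\Z^k)<\delta$. Put $s=jR-t_i$ and $t'=t+sv$. Then $t'_i=jR$, so
\[
t'+\psi(t'_i)-b=a+jw+\theta_j.
\]
By the periodicity of $f$ it follows that $\|(t'+\psi(t'_i))\cdot f-b\cdot f\|_*<\delta$. Together with \eqref{eq:close} at $t'$, this proves (2).
\end{proof}

\section{Representation by divisors and by Lipschitz holomorphic maps}

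\subsection{Auxiliary lemma}

For $s\in\E(\C^d)$ and $\lambda\in\C^d$ define
\[
[s](z)=|s(z)|e^{-|z|^2/2},\qquad
(W_\lambda s)(z)=e^{\langle z,\lambda\rangle-|\lambda|^2/2}s(z-\lambda),\qquad
e_\lambda=W_\lambda1.
\]
The $W_\lambda$ are the Weyl operators of Fock space theory. Expanding the exponents gives
\begin{equation}\label{eq:Weylops}
[W_\lambda s](z)=[s](z-\lambda),\qquad
W_\lambda W_\mu=e^{-i\im\langle\lambda,\mu\rangle}W_{\lambda+\mu}.
\end{equation}
In particular $[e_\lambda](z)=e^{-|z-\lambda|^2/2}$ is a peak centered at $\lambda$. Put
\[
\sigma(r)=\sup_{\Lambda,z}\ \sum_{\nu\in\Lambda,\ |\nu-z|\ge r}e^{-|z-\nu|^2/4},
\]
where $z$ ranges over $\C^d$ and $\Lambda$ over the $1$-separated sets. By comparison of volumes, $\sigma(0)<\infty$ and $\sigma(r)\to0$ as $r\to\infty$. A series $\sum_{\nu\in\Lambda}c_\nu e_\nu$ with bounded coefficients and $1$-separated $\Lambda$ converges absolutely and locally uniformly.

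The next lemma says that sparse peaks can be recovered exactly from their sum. Points of $\Lambda$ are allowed to be arbitrarily close to points of $\Lambda'$.

\begin{lem}\label{lem:indep}
There is $R_1=R_1(d)\geq3$ with the following property. Let $R\ge R_1$, let $\Lambda,\Lambda'\subset\C^d$ be $R$-separated, and let $(c_\nu)_{\nu\in\Lambda\cup\Lambda'}$ be bounded. If $\sum_\nu c_\nu e_\nu=0$, then all $c_\nu$ vanish.
\end{lem}

\begin{proof}
Write $\|g\|=\sup_z[g](z)$.

\medskip
\noindent\textbf{Claim.} There is an absolute constant $K\ge1$ such that, if $P\subset\C^d$ has one or two points and $g=\sum_{\nu\in P}c_\nu e_\nu$, then
\begin{equation}\label{eq:cluster}
[g](z)\le K\|g\|\sum_{\nu\in P}e^{-|z-\nu|^2/4}\qquad(z\in\C^d).
\end{equation}

\noindent\textbf{Proof of the Claim.} The case of one point is clear. For two points we may assume $P=\{0,\mu\}$, by \eqref{eq:Weylops}.

Suppose $|\mu|\ge1$. Evaluating $[g]$ at $0$ and at $\mu$ gives
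\[
(1-e^{-1/2})(|c_0|+|c_\mu|)\le2\|g\|,
\]
and \eqref{eq:cluster} follows.

Suppose $|\mu|<1$. Write $g(z)=g(0)+b(e^{\langle z,\mu\rangle}-1)$. On the unit ball $|g|\le2\|g\|$, so Cauchy's estimate in the direction of $\mu$ gives $|b||\mu|\le2\|g\|$. Hence
\[
|g(z)|\le\|g\|\big(1+2|z|e^{|z|}\big)\le K\|g\|e^{|z|^2/4}
\]
for a suitable absolute $K$. This again gives \eqref{eq:cluster}. \hfill$\blacksquare$

\medskip
Put $r_0=2\sqrt{\log(4K)}$. Choose $R_1\ge3+3r_0$ with $2K\sigma(R_1/3-r_0)<1/2$.

Among any three points of $\Lambda\cup\Lambda'$, two are more than $R$ apart. So each point has at most one other point within distance $R/3$. Thus $\Lambda\cup\Lambda'$ splits into clusters $P$ of one or two points, with distinct clusters more than $R/3$ apart. Let $g_P=\sum_{\nu\in P}c_\nu e_\nu$ and $m=\sup_P\|g_P\|<\infty$.

Assume $m>0$, and choose $P$ and $z$ with $[g_P](z)>m/2$. By \eqref{eq:cluster}, $\dist(z,P)\le r_0$. All points of the other clusters are then at distance at least $R/3-r_0$ from $z$. Using $\sum_{P'}g_{P'}=0$ and \eqref{eq:cluster}, we obtain
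\[
\frac m2<[g_P](z)\le\sum_{P'\ne P}[g_{P'}](z)\le2Km\,\sigma(R/3-r_0)<\frac m2,
\]
a contradiction. So every $g_P$ vanishes. Since $e_\lambda$ and $e_\mu$ are linearly independent for $\lambda\ne\mu$, every $c_\nu$ vanishes.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X$ be a free Borel $\C^d$-system. Fix $R=R(d)\ge R_1$ with $\sigma(R-1)\le1/20$. By Theorem \ref{thm:sections}(1) there is an $R$-lacunary, $R$-dense cross-section $C_0$, and it is contained in a $1$-lacunary, $1$-dense cross-section $C$.

Join distinct points $c$ and $zc$ of $C$ when $|z|\le R$. The degrees of this Borel graph are less than some $N=N(d)$. By Theorem \ref{thm:sections}(3) we may partition $C\setminus C_0$ into Borel sets $C_1,\dots,C_N$ so that all the sets
\[
\Lambda_j(x)=\{\lambda\in\C^d:\lambda x\in C_j\}\qquad(0\le j\le N,\ x\in X)
\]
are $R$-separated.

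The interval $[0,\log2]$ contains a Cantor set which is linearly independent over $\Q$, by Mycielski's theorem \cite[Theorem 19.1]{Kec95}. Fix a Borel map $\alpha:C\to[1,2]$ such that $\log\alpha$ is an injection into this Cantor set. The values of $\alpha$ will be the heights of the peaks.

The peaks also need phases, because $\lambda\mapsto W_\lambda$ is only a projective representation. Let $T:C\to C$ be given by Theorem \ref{thm:sections}(2). Its orbits are infinite, since $C$ is $1$-dense and the action is free. Write $Tc=\ell(c)c$, where $\ell:C\to\C^d$ is Borel. For $n\ge0$ put
\[
A(c,T^nc)=W_{\ell(c)}W_{\ell(Tc)}\cdots W_{\ell(T^{n-1}c)},\qquad
A(T^nc,c)=A(c,T^nc)^{-1}.
\]
Then $A(c,c')A(c',c'')=A(c,c'')$ for $c,c',c''\in C$ in one orbit. By \eqref{eq:Weylops}, $A(c,\lambda c)$ is a unimodular multiple of $W_\lambda$.

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec95} there is a Borel map $w:X\to\C^d$ with $\pi(x):=w(x)x\in C$ for all $x$. Define
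\[
s_j^x=\sum_{\lambda\in\Lambda_j(x)}\alpha(\lambda x)\,W_{w(x)}A(\pi(x),\lambda x)1
\qquad(0\le j\le N).
\]
The term with index $\lambda$ is a unimodular multiple of $\alpha(\lambda x)e_\lambda$, so $s^x_j$ is entire. Enumerating $\Lambda_j(x)$ by Borel functions of $x$, again by Lusin--Novikov, we see that $x\mapsto s_j^x$ is Borel. For all $x$ and $z$,
\begin{equation}\label{eq:upper}
\sum_{j=0}^N[s_j^x](z)\le2\sigma(0).
\end{equation}
If $z$ is within distance $1$ of $\Lambda_j(x)$, then the nearest peak dominates:
\begin{equation}\label{eq:lower}
[s_j^x](z)\ge e^{-1/2}-2\sigma(R-1)\ge\tfrac12.
\end{equation}
In particular $s_0^x\not\equiv0$. Since $C$ is $1$-dense, the functions $s_0^x,\dots,s_N^x$ have no common zero. So we have Borel maps
\[
\Psi(x)=\dv s_0^x,\qquad \Theta(x)=[s_0^x:\dots:s_N^x],
\]
where $\Theta(x):\C^d\to\PP^N$ is holomorphic.

\medskip
\noindent\textbf{Claim.} The maps $\Psi$ and $\Theta$ are equivariant.

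\noindent\textbf{Proof of the Claim.} Let $y=tx$. Then $\pi(y)=(t+w(y))x$. So both $W_{w(x)}A(\pi(x),\pi(y))$ and $W_tW_{w(y)}$ are unimodular multiples of $W_{t+w(y)}$. By the cocycle identity there is a constant $\kappa$ with $|\kappa|=1$ such that
\[
W_{w(x)}A(\pi(x),c)=\kappa\,W_tW_{w(y)}A(\pi(y),c)
\]
for all $c\in C$ in the orbit of $x$. Summing over $c\in C_j$ with weights $\alpha(c)$ gives $s_j^x=\kappa W_ts_j^y$. Hence $s_j^x(z+t)$ and $s_j^y(z)$ differ by a nowhere vanishing factor which does not depend on $j$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Claim.} The map $\Psi$ is injective.

\noindent\textbf{Proof of the Claim.} Suppose $\Psi(x)=\Psi(y)$. Then $s_0^x=e^gs_0^y$ for some entire function $g$. By \eqref{eq:upper}, both $s_0^x$ and $s_0^y$ have order at most $2$. Fix a point where $s_0^y$ does not vanish. By Hadamard's factorization theorem, $g$ is a polynomial of degree at most $2$ on each complex line through this point. Thus $g$ is a polynomial.

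By \eqref{eq:upper} and \eqref{eq:lower}, $e^{\re g}\le4\sigma(0)$ on the $R$-dense set $\Lambda_0(y)$. If $g$ were non-constant, its top homogeneous part would have positive real part at some vector $v$. Then $\re g$ would tend to $+\infty$ along the $R$-neighborhood of the ray $\R_+v$, which is impossible. So $s_0^x=\kappa s_0^y$ for a constant $\kappa\ne0$.

Lemma \ref{lem:indep} now gives $\Lambda_0(x)=\Lambda_0(y)$, and $\alpha(\lambda x)=|\kappa|\alpha(\lambda y)$ for all $\lambda$ in this set. Take two distinct elements $\lambda,\mu$ of it. Then
\[
\log\alpha(\lambda x)+\log\alpha(\mu y)=\log\alpha(\lambda y)+\log\alpha(\mu x).
\]
By linear independence, $\lambda x$ equals $\lambda y$ or $\mu x$. Freeness excludes the second possibility, so $x=y$. \hfill$\blacksquare$

\medskip
This proves (1). The map $\Theta$ is injective as well, since $\Psi(x)$ is the pullback under $\Theta(x)$ of the first coordinate hyperplane.

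It remains to control the Lipschitz constant. The vector $(s_0^x,\dots,s_N^x)$ has norm at least $1/2$ at the origin by \eqref{eq:lower}, and at most $4\sigma(0)$ on the unit ball by \eqref{eq:upper}. By Cauchy's estimates, the differential of $\Theta(x)$ at the origin has norm at most a constant $M=M(d)$. By equivariance the same bound holds at every point, so $\Theta(x)$ is $M$-Lipschitz.

Finally, carry out the construction for the rescaled action $(z,x)\mapsto(Mz)x$, obtaining a map $\Theta'$. Send $x$ to the map $z\mapsto\Theta'(x)(z/M)$. This assignment is Borel, injective and equivariant for the original action, and its values are $1$-Lipschitz. This proves (2).
\end{proof}

\section{The equivariant Weierstrass and $\bar\partial$ problems}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $Y$ be the flow of Theorem \ref{thm:A}(1). An equivariant Borel map $y\mapsto f_y\in\E(\C^d)$ defines a Borel entire function $F(y)=f_y(0)$ with $F^y=f_y$. By Theorem \ref{thm:A}(2), $f_y$ is constant for some $y$.

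(1) If $f_y$ is constant, then $f_{zy}=f_y$ for all $z$. As $Y$ is free, the map $y\mapsto f_y$ is not injective. By \cite[Theorem 4.3]{DS26}, a polynomially convex Borel toast on $Y$ would yield an injective map of this kind. So there is no such toast.

(2) Suppose that $D\mapsto f_D$ is a map as in the statement. Let $\Psi:Y\to\Div(\C^d)$ be given by Theorem \ref{thm:B}. Since $\Psi$ is injective and equivariant and $Y$ is free, every $\Psi(y)$ is non-periodic, and in particular non-zero. Then $y\mapsto f_{\Psi(y)}$ is an equivariant Borel map all of whose values are non-constant. This is a contradiction.

(3) Suppose that $\omega\mapsto S(\omega)$ is a map as in the statement. For $y\in Y$ let $\varphi_y$ be the convolution of $y$ with $e^{-|z|^2}$, and put
\[
\omega_y=d\bar z_1+\bar\partial\varphi_y.
\]
The form $\omega_y$ is smooth and $\bar\partial$-closed, and it depends continuously and equivariantly on $y$.

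We check that $\omega_y$ is non-periodic. If $v$ is a period, then $v\cdot\varphi_y-\varphi_y$ is entire and real valued, hence constant. The constant is $0$, because $\varphi_y$ is bounded. Since the Fourier transform of a Gaussian has no zeros, it follows that $v\cdot y=y$. Hence $v=0$.

So $u_y=S(\omega_y)-\varphi_y$ is defined for all $y$. The map $y\mapsto u_y$ is Borel and equivariant, and $\bar\partial u_y=d\bar z_1$. Thus $u_y-\bar z_1$ is entire, and $\re u_y$ and $\im u_y$ are pluriharmonic. Apply Theorem \ref{thm:A}(2) to the Borel plurisubharmonic functions $y\mapsto\re u_y(0)$ and $y\mapsto\im u_y(0)$. We find that $u_y$ is constant for some $y$, contradicting $\bar\partial u_y\ne0$.
\end{proof}

\appendix
\section{An equidistribution lemma}

\begin{lem}\label{lem:Weyl}
Let $L,\delta>0$. There are $J\in\N$ and $\theta_1,\dots,\theta_J\in[0,L)^k$ such that for all $a,w\in\R^k$ there is $1\le j\le J$ with
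\[
\dist(a+jw+\theta_j,\,L\Z^k)<\delta.
\]
\end{lem}

\begin{proof}
Choose $\gamma\in\R^k$ with $1,\gamma_1,\dots,\gamma_k$ linearly independent over $\Q$. Let $\theta_j\in[0,L)^k$ be congruent to $Lj^2\gamma$ modulo $L\Z^k$. For every non-zero $m\in\Z^k$, the polynomial
\[
j\mapsto m\cdot\big((a+jw)/L+j^2\gamma\big)
\]
has an irrational leading coefficient. By Weyl's theorem \cite{Wey16}, the sequence $(a+jw+\theta_j)_{j\geq1}$ is therefore equidistributed in $\R^k/L\Z^k$, for all $a$ and $w$. So the open sets
\[
\{(a,w):\dist(a+jw+\theta_j,L\Z^k)<\delta\},\qquad j\ge1,
\]
cover the compact space $(\R^k/L\Z^k)^2$. Finitely many of them suffice.
\end{proof}

\end{document}
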